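\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\title[The Validity of Perturbation]{Borrowing Constraints and the Validity of
Perturbation in Heterogeneous Agent Economies}
\author{Claude}
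\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heterogeneous agent models with aggregate risk are usually solved by expanding
around a steady state, although borrowing constraints put kinks in the policy
functions and atoms in the wealth distribution. We determine when this is valid
in one-asset economies with CRRA utility, allowing state dependent discounting
and returns. For all but countably many levels of patience, (a) aggregate
consumption and savings are strictly differentiable in the entire stochastic
process of prices, and (b) if the perfect foresight Jacobian is invertible,
then small aggregate shocks generate a locally unique equilibrium, which the
linear solution approximates uniformly over time. Neither condition can be
dropped. When wealth is bounded, as in the standard model, (c) second order
perturbation is also valid for almost every discount factor, and the kinks
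contribute nothing to it.
\end{abstract}

\maketitle

\section{Introduction}

Much of the quantitative work on business cycles with heterogeneous households
follows one procedure. A stationary equilibrium is computed with idiosyncratic
risk at full size, and the economy is then expanded around it in the size of
the aggregate shocks. The methods of Reiter (2009), Boppart, Krusell and Mitman
(2018) and Auclert, Bard\'oczy, Rognlie and Straub (2021) all have this form.
They are standard tools for solving and estimating descendants of the Krusell
and Smith (1998) model, including those used to study monetary and fiscal
policy.

The procedure presumes that the nonlinear stochastic economy has an equilibrium
near its steady state, that there is only one, and that it is differentiable in
the shocks. For smooth models with finitely many state variables, these facts
follow from the implicit function theorem (Woodford, 1986; Jin and Judd, 2002).
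For a continuum of households facing borrowing constraints they have, as far as
we know, been assumed and not proved. Three obstacles stand in the way.

The first is lack of smoothness. Consumption has a kink where the constraint
starts to bind, and further kinks at the wealth levels from which that point
can be reached. Aggregation need not remove them, because with finitely many
income states the stationary distribution is typically purely atomic. Does the
derivative that these methods compute exist?

The second is the accumulation of errors. When returns or discount factors are
state dependent, wealth can be unbounded, and a small change in prices is
magnified without limit along some individual histories. Does the approximation
remain accurate at distant dates?

The third is the passage from perfect foresight to risk. Determinacy is checked
on a deterministic linear system. Does this say anything about the nonlinear
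economy with recurring shocks, news and sunspots?

This paper answers the three questions. Let $D$ be a household's cash on hand
in the steady state, less the level at which it would begin to save. The key
quantity is
\begin{equation}\label{eq:omega}
    \omega(\tau) := \PP\{|D| \le \tau\},
\end{equation}
and we call the steady state \emph{regular} if $\omega(0)=0$. Regularity allows
any mass of households at the borrowing limit. It excludes only an atom of
households for whom the constraint is exactly on the verge of binding.

We show that aggregates are strictly differentiable at a regular steady state,
and that regularity is necessary for this. Given regularity, invertibility of
the deterministic Jacobian yields existence, local uniqueness and certainty
equivalence under every information structure. Invertibility is in turn
necessary for the nonlinear model to be locally well posed. When wealth is
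bounded and shocks have size $\sigma$, the equilibrium lies within
$C\sigma\,\omega(C\sigma)$ of a smooth function of the shocks. Finally,
regularity holds for all but countably many discount factors and, with bounded
wealth, $\omega(\tau)=o(\tau)$ for almost all of them. The first and second
order solutions then have errors $O(\sigma^2)$ and $o(\sigma^2)$.

Our method comes from Ma, Stachurski and Toda (2020), who build on Coleman
(1990) and Li and Stachurski (2014). Their idea is to treat the Euler equation
as a contraction when policies are compared through marginal utility, and to
control products of random discount factors and returns by spectral radii
instead of pointwise bounds. They use it to solve the problem of one household
with a finite exogenous state. We apply it with the whole aggregate history as
the state, and then to the \emph{error} in the linearized Euler equation. We
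compare marginal utilities by their ratio, as in the metric of Thompson (1963),
because differences give too little weight to the rich.

The closest work concerns the expansion itself. Auclert et al.\ (2021) derive
the Jacobian of a discretized household sector, and the coefficients $F_{ij}$
below are their ``fake news'' matrix. Auclert, Rognlie and Straub (2023) give a
winding number criterion for determinacy of the linearized model. Bhandari,
Bourany, Evans and Golosov (2023) derive first and higher order terms in the
presence of kinks, taking existence and regularity of the equilibrium objects
as hypotheses. Childers (2019) proves convergence of discretized linearizations
for models described by smooth functional equations. Smoothness remains a
maintained hypothesis in recent econometric work such as Liu, Plagborg-M\o ller
and Tan (2026). Our results derive it from primitives and connect the expansion
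to an exact equilibrium.

A second literature studies exact equilibria. Miao (2006) and Cao (2020) obtain
existence with aggregate shocks by compactness arguments, and Pr\"ohl (2018)
takes a monotone operator approach. These papers do not relate equilibria to
the linear solution. Ndiaye (2026) studies existence and uniqueness of
deterministic finite horizon transitions in continuous time. Walsh (2026)
proves that steady states can be multiple, which is one reason to seek local
results.

Section~\ref{s:hh} treats the household sector and Section~\ref{s:eq} treats
equilibrium. Section~\ref{s:test} examines our two main conditions,
Section~\ref{s:app} gives an application and Section~\ref{s:con} concludes.
Proofs are in the appendix.

\section{The Household Problem and Differentiability Results}\label{s:hh}

\subsection{Problem Statement}

A household's idiosyncratic state $\{Z_t\}_{t\in\mathbb Z}$ is a stationary
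Markov chain on a finite set, with irreducible transition matrix $P$. Write
$Z^t=(Z_s)_{s\le t}$. Aggregate information at $t\ge0$ is the history $\xi^t$
of an arbitrary process on a standard Borel space, independent of $\{Z_t\}$. We
call this process the \emph{information structure}. The operator $\EE_t$
conditions on $(\xi^t,Z^t)$. It is computed from fixed transition kernels and
so is defined at every history.

Let $\cX$ be the Banach space of bounded sequences $x=\{x_t\}_{t\ge0}$ of
vector valued Borel functions $x_t(\xi^t)$, with
$\|x\|:=\sup_{t,\xi^t}|x_t(\xi^t)|$. The dimension will be clear from context.
Under perfect foresight $\cX=\ell^\infty$.

The vector $x_t\in\RR^d$ lists deviations of the aggregate variables from the
steady state. Discount factors, returns and income are
\[
    \beta^x_t=\beta(Z_t,x_t),\qquad R^x_t=R(Z_t,x_t),\qquad Y^x_t=Y(Z_t,x_t),
\]
where $\beta$, $R$ and $Y$ are positive and $C^\infty$ in their second argument
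near $0$. Given $x\in\cX$ and savings $a_{-1}\ge0$, the household solves
\[
    \max\ \EE_0\sum_{t\ge0}\beta^x_1\cdots\beta^x_t\,u(c_t)
    \quad\text{s.t.}\quad
    c_t+a_t=w_t:=R^x_ta_{t-1}+Y^x_t,\quad c_t,a_t\ge0,
\]
where $u'(c)=c^{-\gamma}$ and $\gamma>0$.

\subsection{Key Conditions}

Let $r(\cdot)$ denote the spectral radius. The next two assumptions are in
force throughout.

\begin{assumption}\label{a:beta}
The matrix $M_\beta(z,\hat z):=P(z,\hat z)\beta(\hat z,0)$ satisfies
$r(M_\beta)<1$.
\end{assumption}

\begin{assumption}\label{a:kappa}
There is a function $\kappa$ with values in $(0,1)$ such that, for all $z$,
\begin{equation}\label{eq:kappa}
    \Big(\sum_{\hat z}P(z,\hat z)\beta(\hat z,0)R(\hat z,0)^{1-\gamma}
    \kappa(\hat z)^{-\gamma}\Big)^{1/\gamma}<\frac{1-\kappa(z)}{\kappa(z)},
\end{equation}
and $M_\kappa(z,\hat z):=(1-\kappa(z))P(z,\hat z)R(\hat z,0)$ satisfies
$r(M_\kappa)<1$.
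\end{assumption}

Condition \eqref{eq:kappa} makes $\kappa$ a lower bound on the marginal
propensity to consume. With equality it is the equation for the limiting
propensity in Ma and Toda (2021). The restriction on $M_\kappa$ keeps mean
wealth finite. Put $\kappa_0:=\min\kappa$. We fix $\sigma_0\in(0,1]$ so small
that both assumptions still hold when $\beta$, $R$ and $\beta R^{1-\gamma}$ are
replaced by their maxima over $|x|\le\sigma_0$.

\begin{example}\label{ex:const}
If $\beta$ and $R$ do not depend on $z$, the assumptions hold whenever
$\beta<1$, $\beta R<1$ and $\beta R^{1-\gamma}<1$. Take a constant $\kappa$ with
$(\beta R^{1-\gamma})^{1/\gamma}<1-\kappa<\min\{1,1/R\}$. The third inequality
follows from the first two if $R\ge1$ or $\gamma\le1$.
\end{example}

\begin{example}
With constant $\kappa$, Assumption~\ref{a:kappa} is the CRRA case of the
stationarity condition of Ma, Stachurski and Toda (2020). It permits
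$\beta R>1$ in some states and a Pareto tail in wealth.
\end{example}

\subsection{Optimal Consumption}

Let $\cC$ consist of the policies $c=\{c_t(w,z)\}_{t\ge0}$, Borel in $\xi^t$,
such that each $c_t(\cdot,z)$ is concave on $\RR_+$, vanishes at $0$ and has
difference quotients in $[\kappa(z),1]$. This set is complete under
\[
    \dist(c^1,c^2):=\frac1\gamma\sup
    \left|\log\frac{u'(c^1_t(w,z))}{u'(c^2_t(w,z))}\right|,
\]
where the supremum is over $t$, $\xi^t$, $z$ and $w>0$. Given $c\in\cC$ and
$Z_t=z$, set
\[
    \phi_t(a,z):=\Big(\EE_t\,\beta^x_{t+1}R^x_{t+1}\,
    c_{t+1}(R^x_{t+1}a+Y^x_{t+1},Z_{t+1})^{-\gamma}\Big)^{-1/\gamma}.
\]
The time iteration operator $T_x$ assigns to $(t,w,z)$ the number $y\in(0,w]$
solving $y=\min\{w,\phi_t(w-y,z)\}$.

\begin{proposition}[Optimal policy]\label{p:policy}
If $\|x\|\le\sigma_0$, then $T_x$ is a contraction of modulus $1-\kappa_0$ on
$\cC$. Its fixed point $c^x$ generates the unique optimal plan, and
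$\dist(c^{x^1},c^{x^2})\le C\|x^1-x^2\|$. When $x=0$, the law of motion for
wealth has a unique stationary solution $\{w_t\}_{t\in\mathbb Z}$, which is a
function of $Z^t$ and has finite mean.
\end{proposition}

From here on, $w_t,c_t,a_t,\beta_t,R_t$ and $\phi$ without superscripts refer
to this steady state. A household saves exactly when
\[
    D_t:=w_t-\phi(0,Z_t)
\]
is positive, and $\omega$ is defined by \eqref{eq:omega} with $D=D_0$.

\subsection{Differentiability of Aggregates}

Households enter date $0$ with their steady state savings $a_{-1}$ and then
follow $c^x$. Let $\cA(x)_t\in\RR^2$ be mean savings and mean consumption at
$t$, where the mean is taken over $Z^t$ with $\xi^t$ held fixed.

Define the lag $(Lx)_t=x_{t-1}$, with $x_{-1}=0$, and the expected lead
$(Bx)_t=\EE_tx_{t+1}$. Let $\mathfrak A$ be the class of operators
\begin{equation}\label{eq:class}
    \sum_{i,j\ge0}F_{ij}L^iB^j,\qquad
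    |F_{ij}|\le C\theta^{i+j}\ \text{ for some } C<\infty,\ \theta<1,
\end{equation}
where the $F_{ij}$ are constant matrices. One array $(F_{ij})$ defines a
bounded operator on $\cX$ for every information structure.

\begin{theorem}[Strict differentiability]\label{t:diff}
If the steady state is regular, there are $\cD\in\mathfrak A$ and an increasing
function $\mu$ with $\mu(0+)=0$ such that
\[
    \|\cA(x^1)-\cA(x^2)-\cD(x^1-x^2)\|\le\mu(\sigma)\,\|x^1-x^2\|
\]
whenever $\|x^1\|,\|x^2\|\le\sigma\le\sigma_0$. Neither $\mu$ nor the
coefficients of $\cD$ depend on the information structure.
\end{theorem}

The theorem compares any two nearby processes, which is what we need for
uniqueness. It does not assert differentiability at points other than $0$.

\begin{proposition}[Necessity of regularity]\label{p:nec}
Suppose that some coordinate of $x$ leaves $\beta$ and $R$ unchanged, and that
$Y$ has a positive derivative in this coordinate in every state. If the steady
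state is not regular, then $\cA$ is not Gateaux differentiable at $0$, even
under perfect foresight.
\end{proposition}

\section{Existence, Uniqueness, and Accuracy}\label{s:eq}

\subsection{Existence and Local Uniqueness}

Let $\eps\in\cX$ be a process of exogenous shocks. An \emph{equilibrium} is an
$x\in\cX$ with $\|x\|\le\sigma_0$ such that
\begin{equation}\label{eq:eq}
    \Phi(x,\eps)_t:=\EE_t\,h(x_{t-1},x_t,x_{t+1},\cA(x)_t,\eps_t)=0
    \quad\text{for all } t\ge0.
\end{equation}
Here $h$ is a $C^\infty$ function with values in $\RR^d$, and $\Phi(0,0)=0$.
This form accommodates market clearing, factor prices, Phillips curves and
smooth monetary and fiscal rules. Let $h_1,\dots,h_5$ be the partial
derivatives of $h$ at the steady state. At a regular steady state, put
\[
    \cJ:=h_1L+h_2+h_3B+h_4\cD\in\mathfrak A.
\]
Under perfect foresight $\cJ$ is an infinite matrix $J=(J_{ts})$, known as the
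sequence space Jacobian.

\begin{theorem}[Existence, uniqueness and certainty equivalence]\label{t:main}
Let the steady state be regular and let $J$ be invertible on $\ell^\infty$.
There are $\bar\sigma>0$ and $C<\infty$ such that, for every information
structure and every $\eps$ with $\sigma:=\|\eps\|\le\bar\sigma/C$,
\begin{enumerate}
\item there is exactly one equilibrium $x(\eps)$ with
    $\|x(\eps)\|\le\bar\sigma$, and it satisfies $\|x(\eps)\|\le C\sigma$;
\item $\|x(\eps)-x^{(1)}(\eps)\|\le C\sigma\,\mu(C\sigma)=o(\sigma)$, where,
    with $\EE_{-1}:=0$,
    \begin{equation}\label{eq:news}
        x^{(1)}_t(\eps):=-\sum_{k=0}^t\sum_{j\ge0}(J^{-1})_{t-k,j}\,h_5\,
        (\EE_k-\EE_{k-1})\eps_{k+j}.
    \end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{eq:news} adds up the perfect foresight responses to the news
received at each date. It is the solution proposed by Boppart, Krusell and
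Mitman (2018) and Auclert et al.\ (2021). The error bound holds at all dates and
after all histories. Since $\xi$ may contain irrelevant signals, part (1) with
$\eps=0$ also rules out small sunspot equilibria.

For the converse, call the model \emph{locally well posed} if there are
$\bar\sigma$ and $C$ such that, for each sufficiently small
$\eta\in\ell^\infty$, the perfect foresight system $\Phi(x,0)=\eta$ has exactly
one solution with $\|x\|\le\bar\sigma$, and this solution satisfies
$\|x\|\le C\|\eta\|$.

\begin{theorem}[Necessity of invertibility]\label{t:conv}
At a regular steady state, the model is locally well posed if and only if $J$
is invertible on $\ell^\infty$. If $J$ is onto but not one-to-one, then every
neighborhood of $0$ contains infinitely many perfect foresight equilibria with
$\eps=0$.
\end{theorem}

\subsection{Accuracy}

Precautionary responses to aggregate risk appear only at second order. To reach
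that order we add a condition that bounds wealth. It holds in
Example~\ref{ex:const}.

\begin{assumption}\label{a:bdd}
We have $\beta(\hat z,0)R(\hat z,0)<1$ and $(1-\kappa(z))R(\hat z,0)<1$
whenever $P(z,\hat z)>0$.
\end{assumption}

Consider the \emph{frozen economy}, in which the set of constrained households
does not respond to aggregate events. A household whose idiosyncratic history
gives $D_t\le0$ saves nothing at $t$. One with $D_t>0$ obeys the Euler equation
with equality, even if this requires a little borrowing. The aggregate
equations are unchanged.

\begin{theorem}[Accuracy of perturbation]\label{t:acc}
Let Assumption~\ref{a:bdd} and the hypotheses of Theorem~\ref{t:main} hold. For
small $\sigma=\|\eps\|$, the frozen economy has a locally unique equilibrium
$x^F(\eps)$, which is $C^\infty$ in $\eps$, and
\[
    \|x(\eps)-x^F(\eps)\|\le C\sigma\,\omega(C\sigma).
\]
The linear Taylor term of $x^F$ is $x^{(1)}$. If $x^{(2)}$ is its quadratic
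term and $\omega(\tau)=o(\tau)$, then
\[
    \|x(\eps)-x^{(1)}(\eps)\|=O(\sigma^2)\quad\text{and}\quad
    \|x(\eps)-x^{(1)}(\eps)-x^{(2)}(\eps)\|=o(\sigma^2).
\]
\end{theorem}

Intuitively, the frozen economy misclassifies a fraction $\omega(C\sigma)$ of
households, and each of them makes a mistake of order $\sigma$.

\section{Testing the Conditions}\label{s:test}

The function $\omega$ is endogenous, but it can be controlled without computing
the wealth distribution. Hold steady state prices fixed and replace $\beta$ by
$b\beta$, where $b\in(0,1]$. This preserves Assumptions~\ref{a:beta},
\ref{a:kappa} and~\ref{a:bdd}. Let $N(b):=\PP\{D_0(b)>0\}$ be the share of
households who save.

\begin{proposition}[Regularity is typical]\label{p:gen}
The steady state is regular for all but countably many $b$. If
Assumption~\ref{a:bdd} holds, then in addition
\begin{enumerate}
\item $\omega(\tau)=o(\tau)$ for Lebesgue almost every $b$, and
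\item every interval on which $N$ is not constant contains a $b$ at which
    regularity fails.
\end{enumerate}
\end{proposition}

Thus the exceptions do occur. The share of savers moves only by jumps, and
differentiability fails at each jump. The same fact makes $N'$ vanish almost
everywhere, which is why the kinks are typically invisible at second order.

Invertibility of $J$ is a property of the linear model alone.
Lemma~\ref{l:inv} shows that it is the same on $\ell^\infty$ and on $\ell^2$.
If $F_{ij}$ are the coefficients of $\cJ$, then \eqref{eq:matrix} below shows
that $J$ differs by a compact operator from the block Toeplitz operator with
symbol $\sum F_{ij}\lambda^{i-j}$. Such an operator is Fredholm of index zero
on $\ell^2$ exactly when the determinant of its symbol has no zero on
$|\lambda|=1$ and has winding number zero (B\"ottcher and Silbermann, 2006).
Hence $J$ is invertible exactly when this holds and $J$ has trivial kernel.
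Theorems~\ref{t:main} and~\ref{t:conv} therefore turn the test of Auclert,
Rognlie and Straub (2023) into a statement about the nonlinear economy.

\section{Application: Productivity Shocks in the Growth Model}\label{s:app}

Consider the Krusell--Smith economy with a fixed labor process. The discount
factor $\beta$ is constant, and income is $W_t\,l(Z_t)$, where $l>0$ has mean
one. Capital $K_t$ equals mean savings, and the gross return and the wage at
date $t$ are
\[
    1-\delta+\alpha e^{\eps_t}K_{t-1}^{\alpha-1}
    \quad\text{and}\quad
    W_t=(1-\alpha)e^{\eps_t}K_{t-1}^{\alpha}.
\]
These three equations have the form \eqref{eq:eq}.

\begin{corollary}\label{c:ks}
Fix $\gamma$, $\alpha$ and the labor process. For almost every
$(\beta,\delta)\in(0,1)^2$, the following holds at every steady state with
$\beta R<1$ and $\beta R^{1-\gamma}<1$. If $J$ is invertible, then each small
productivity process generates a locally unique equilibrium, and the first and
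second order solutions have errors $O(\sigma^2)$ and $o(\sigma^2)$, uniformly
over dates and histories. Otherwise the model is not locally well posed.
\end{corollary}

Let $\cD_R$ and $\cD_W$ be the blocks of $\cD$ that give the response of
savings to the two prices. After eliminating prices, $J$ is invertible exactly
when
\[
    I-(1-\alpha)(R-1+\delta)(\cD_W-\cD_R/K)L
\]
is. By homogeneity, $\cD_W-\cD_R/K$ depends on technology only through $R$.
Hence, for given $(\beta,R)$, a Neumann series gives invertibility when the
rental rate $R-1+\delta$ is small. In other cases one applies the test in
Section~\ref{s:test}.

\section{Conclusion}\label{s:con}

For one-asset economies with CRRA utility, we have shown that linearization
describes an exact and locally unique equilibrium under two conditions: no atom
of households sits at the kink, and the deterministic Jacobian is invertible.
Both are necessary, and the first is typical. With bounded wealth, second order
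perturbation is typically valid as well. Our results require bounded shocks.
They do not cover portfolio choice, household labor supply decisions, or
idiosyncratic transition probabilities that vary with the aggregate state. We
also leave open the validity of expansions beyond second order, for which
Theorem~\ref{t:acc} gives a sufficient condition in terms of $\omega$.

\appendix

\section{Preliminaries}

Constants $C<\infty$ and $\theta<1$ may change from line to line. They, and the
constants implicit in $O(\cdot)$, do not depend on dates, histories, $\sigma$
or the information structure.

Since $BL=I$, the product $L^iB^jL^kB^l$ equals $L^pB^q$ for indices with
$p+q\le i+j+k+l$. Hence $\mathfrak A$ is closed under products, and the
coefficients of a product do not depend on the information structure. Under
perfect foresight, the operator \eqref{eq:class} has matrix
\begin{equation}\label{eq:matrix}
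    J_{ts}=\sum_{k=0}^{\min\{t,s\}}F_{t-k,s-k},
    \quad\text{so that}\quad F_{ts}=J_{ts}-J_{t-1,s-1},
\end{equation}
where entries with a negative index are zero. In particular, the matrix
determines the coefficients. The proof of the next lemma uses the weighting
argument of Combes and Thomas (1973).

\begin{lemma}\label{l:inv}
Let $\cJ\in\mathfrak A$ have matrix $J$. If $J$ is invertible on $\ell^p$ for
some $p\in[1,\infty]$, then it is invertible for every such $p$. Moreover, one
element of $\mathfrak A$ inverts $\cJ$ under every information structure, and
\begin{equation}\label{eq:invnews}
    (\cJ^{-1}\eta)_t=\sum_{k=0}^t\sum_{j\ge0}
    (J^{-1})_{t-k,j}(\EE_k-\EE_{k-1})\eta_{k+j}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:matrix}, $|J_{ts}|\le C\theta^{|t-s|}$. Let $V$ multiply the
$t$-th coordinate by $\exp(\nu\min\{|t-k|,n\})$. The entries of $VJV^{-1}-J$
are bounded by $C\theta^{|t-s|}(e^{\nu|t-s|}-1)$. For a small $\nu>0$,
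independent of $k$ and $n$, this operator has norm at most $1/(2\|J^{-1}\|)$,
and so $\|VJ^{-1}V^{-1}\|\le2\|J^{-1}\|$.

Let $G$ be the matrix whose columns are the images under $J^{-1}$ of the
coordinate vectors. Applying the last bound to vectors supported at $k$ and
letting $n\to\infty$ gives $|G_{tk}|\le Ce^{-\nu|t-k|}$. Clearly $JG=I$. By
continuity $G$ agrees with $J^{-1}$ on summable sequences, including the
columns of $J$, so $GJ=I$. Thus $G$ inverts $J$ on every $\ell^p$.

Next, viewing $L$ and $B$ as matrices, we have
\[
    G-LGB=G(I-LB)+G(LJ-JL)GB.
\]
The matrix $I-LB$ is supported at $(0,0)$, and $(LJ-JL)_{ts}=-F_{t,s+1}$. Both
therefore have entries $O(\theta^{t+s})$. Multiplication by $G$ on either side
preserves this property with a larger $\theta$, because
$|t-k|+k\ge(t+k)/2$. So the numbers $F'_{ts}:=G_{ts}-G_{t-1,s-1}$ are the
coefficients of some $\mathcal G\in\mathfrak A$ with matrix $G$. The products
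$\mathcal G\cJ$ and $\cJ\mathcal G$ have matrix $I$, hence the coefficients of
$I$, and hence equal $I$ under every information structure.

Finally, substitute $\EE_s=\sum_{k\le s}(\EE_k-\EE_{k-1})$ into
$(\mathcal G\eta)_t=\sum_{s\le t}\sum_jF'_{t-s,j}\EE_s\eta_{s+j}$. For
$n\ge k$, the coefficient of $(\EE_k-\EE_{k-1})\eta_n$ is
$\sum_{s=k}^{\min\{t,n\}}F'_{t-s,n-s}=G_{t-k,n-k}$. This is
\eqref{eq:invnews}.
\end{proof}

Let $\underline Y$ and $\overline Y$ be the minimum and maximum of $Y(z,x)$
over $z$ and $|x|\le\sigma_0$, and put
\[
    \rho_t:=(1-\kappa(Z_{t-1}))\max_{|x|\le\sigma_0}R(Z_t,x).
\]
The spectral radius condition in Assumption~\ref{a:kappa} gives
\begin{equation}\label{eq:rho}
    \EE_t\,\rho_{t+1}\cdots\rho_{t+n}\le C\theta^n.
\end{equation}
For a nonnegative stationary process $V_t=V(Z^t)$, define
$\cR[V]_t:=\sum_{s<t}\rho_{s+2}\cdots\rho_tV_s$, where an empty product is one.
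This process is stationary and satisfies
\begin{equation}\label{eq:R}
    \cR[V]_{t+1}=\rho_{t+1}\cR[V]_t+V_t
    \quad\text{and}\quad \EE\,\cR[V]_t\le C\,\EE V_0.
\end{equation}
We set $U:=\cR[\overline Y]$.

\section{Proof of Section \ref{s:hh} Results}

\begin{proof}[Proof of Proposition~\ref{p:policy}]
\textbf{Step 1: $T_x$ maps $\cC$ into itself.} The functional
$X\mapsto(\EE_t\beta^x_{t+1}R^x_{t+1}X^{-\gamma})^{-1/\gamma}$ on positive
variables is increasing and homogeneous of degree one. By the reverse Minkowski
inequality it is superadditive, and hence concave. Thus $\phi_t(\cdot,z)$ is
positive, continuous and concave. Superadditivity and \eqref{eq:kappa} show
that its difference quotients are at least $k:=\kappa(z)/(1-\kappa(z))$.
Savings under $T_xc$ are zero for $w\le\phi_t(0,z)$ and otherwise solve
$a+\phi_t(a,z)=w$. They are therefore convex in $w$, with difference quotients
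in $[0,1-\kappa(z)]$.

\textbf{Step 2: contraction.} Take $c^1,c^2\in\cC$ and processes $x^1,x^2$,
with associated functions $\phi^1,\phi^2$. Policies in $\cC$ satisfy
$c(\lambda w)\le\lambda c(w)$ for $\lambda\ge1$. It follows that
$\phi^1\le\lambda\phi^2$, where
$\log\lambda=\dist(c^1,c^2)+C\|x^1-x^2\|$. Let $y^i$ be the value of
$T_{x^i}c^i$ at $(t,w,z)$, and suppose $y^1>y^2$. Then $y^2<w$, so
$y^2=\phi^2(w-y^2)$ and
\[
    y^1\le\phi^1(w-y^1)\le\lambda\phi^2(w-y^1)\le\lambda\,[\,y^2-k(y^1-y^2)\,].
\]
Rearranging and using the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:ratio}
    \frac{y^1}{y^2}\le\frac{\lambda}{1-\kappa(z)+\kappa(z)\lambda}
    \le\lambda^{1-\kappa_0}.
\end{equation}
By symmetry,
$\dist(T_{x^1}c^1,T_{x^2}c^2)\le(1-\kappa_0)[\dist(c^1,c^2)+C\|x^1-x^2\|]$.
This gives the contraction property and the Lipschitz bound on fixed points.
For $x=0$ the fixed point depends on $(w,z)$ only, since $T_0$ preserves that
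property.

\textbf{Step 3: optimality.} In this step $(w_t,c_t,a_t)$ is the plan generated
by $c^x$, and $\Pi_t:=\beta^x_1\cdots\beta^x_tu'(c_t)$. We have
$\EE_t\Pi_{t+1}R^x_{t+1}\le\Pi_t$, with equality if $a_t>0$. As
$c_t\ge\kappa_0\underline Y$, Assumption~\ref{a:beta} yields
\[
    \EE_0\Pi_{t+1}w_{t+1}\le(1-\kappa_0)\EE_0\Pi_tw_t+C\theta^t.
\]
So $\sum_t\EE_0\Pi_tw_t<\infty$. Lifetime utility is then finite, since $u(c)$
is affine in $cu'(c)$ if $\gamma\ne1$, while $\log c_t$ grows at most linearly
in $t$. For any feasible plan $c'$, concavity and summation by parts give
\[
    \EE_0\sum_{t\le n}\beta^x_1\cdots\beta^x_t\,[u(c'_t)-u(c_t)]
    \le\EE_0\sum_{t\le n}\Pi_t(c'_t-c_t)\le\EE_0\Pi_na_n\to0.
\]
Strict concavity gives uniqueness up to null sets.

\textbf{Step 4: stationarity.} Let $x=0$ and start a household with zero
savings at date $-n$. Its wealth at $t$ increases with $n$ and is at most
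$U_t$. The limit is a stationary solution with finite mean. The gap between two
solutions at $t$ is at most $\rho_{t-n+1}\cdots\rho_t$ times the gap at $t-n$,
so \eqref{eq:rho} gives uniqueness.
\end{proof}

We next record some bounds. Fix $x^1,x^2$ of norm at most $\sigma\le\sigma_0$
and put $v:=x^1-x^2$. Superscript $i$ refers to $x^i$, and $\Delta$ denotes the
first case less the second. If date $t$ wealth $w^i$ leads under $x^i$ to date
$t+1$ wealth $\hat w^i$, then Proposition~\ref{p:policy} gives
\begin{equation}\label{eq:step}
    |\Delta\hat w|\le\rho_{t+1}|\Delta w|+C_1\|v\|(1+w^2)
\end{equation}
for a constant $C_1\ge1$. Let $H:=\cR[C_1(1+U)]$. Then $\EE H_t<\infty$,
$H_t\ge1$ and $U_t+H_{t+1}\le CH_t$. Taking $C_1$ large enough to cover date
$0$, induction shows that the realized wealth paths satisfy
\begin{equation}\label{eq:paths}
    w^i_t\le U_t,\qquad |w^1_t-w^2_t|\le\|v\|H_t,\qquad |w^i_t-w_t|\le\sigma H_t.
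\end{equation}

For a constant $C_2\ge1$, define
\[
    \Xi_t:=\begin{cases}
        C_2\sigma H_t&\text{if } C_2\sigma H_t<\min\{1,|D_t|\},\\
        1&\text{otherwise,}
    \end{cases}
\]
and let $I_t$ be the closed interval with center $w_t$ and radius
$\min\{\sigma H_t,\underline Y/2\}$. Note that $\Xi_t\ge\sigma$. The threshold
for saving under $x^i$ is within $C\sigma$ of $\phi(0,Z_t)$. We can therefore
choose $C_2$ so that $\Xi_t<1$ has three consequences:
\begin{enumerate}
\item[(a)] $I_t$ and $I_{t+1}$ have radii $\sigma H_t$ and $\sigma H_{t+1}$;
\item[(b)] under $x^i$, wealth in $I_t$ leads to wealth in $I_{t+1}$;
\item[(c)] under $x^i$, a household with wealth in $I_t$ saves if and only if
    $D_t>0$.
\end{enumerate}
Here (b) follows from (a) and \eqref{eq:step}, with the steady state as the
second case.

\begin{proof}[Proof of Theorem~\ref{t:diff}]
\textbf{Step 1: the candidate derivative.} Let $m_t\in[\kappa(Z_t),1]$ be the
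left derivative of the steady state policy at $(w_t,Z_t)$. Put
$\chi_t:=\mathbf 1\{D_t>0\}$ and
\[
    p_{t+1}:=\chi_t\beta_{t+1}R_{t+1}\Big(\frac{c_t}{c_{t+1}}\Big)^{\gamma},
    \quad \pi_{t+1}:=p_{t+1}\frac{c_t}{c_{t+1}},
    \quad q_t:=\EE_t\pi_{t+1}R_{t+1}m_{t+1}.
\]
The Euler equation says that $\EE_tp_{t+1}=\chi_t$. As there are finitely many
states, $p_{t+1}\le C$, and hence $\pi_{t+1}\le Cp_{t+1}$. If $\chi_t=0$, then
$m_t=1$. If $\chi_t=1$, taking left derivatives in $c=\phi(w-c)$ gives
\begin{equation}\label{eq:ric}
    m_t=(1-m_t)q_t.
\end{equation}
Let $y_t:=a_{t-1}\nabla R(Z_t,0)+\nabla Y(Z_t,0)$ and
$\psi_t:=\gamma^{-1}\nabla\log(\beta R)(Z_t,0)$, so that $|y_t|\le Cc_t$. Define
$f_t$ as the solution, with $f_t/c_t$ bounded, of
\begin{equation}\label{eq:f}
    \frac{f_t}{c_t}=(1-m_t)\,\EE_t\,p_{t+1}\left[\frac{f_{t+1}}{c_{t+1}}
    +\Big(\frac{m_{t+1}y_{t+1}}{c_{t+1}}-\psi_{t+1}\Big)\cdot v_{t+1}\right].
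\end{equation}
The right side is a contraction of modulus $1-\kappa_0$. By iteration and the
independence of $\xi$ and $Z$, we have
$f_t=\sum_{j\ge1}f_{t,j}\cdot\EE_tv_{t+j}$, where $f_{t,j}$ is a stationary
function of $Z^t$ with $|f_{t,j}|\le C(1-\kappa_0)^jc_t$.

Starting from $\dot a_{-1}=0$, set
\[
    \dot w_t=R_t\dot a_{t-1}+y_t\cdot v_t,\qquad
    \dot c_t=m_t\dot w_t+f_t,\qquad \dot a_t=\dot w_t-\dot c_t.
\]
Let $(\cD v)_t$ be the mean of $(\dot a_t,\dot c_t)$ over $Z^t$. Because
$R_{t+1}(1-m_t)\le\rho_{t+1}$, the coefficient of $\EE_sv_{s+j}$ in
$(\dot a_t,\dot c_t)$ is a function of $Z^t$ bounded by
$C(1-\kappa_0)^jw_s\rho_{s+1}\cdots\rho_t$. Its mean depends only on $(t-s,j)$
by stationarity, and is $O(\theta^{t-s+j})$ by \eqref{eq:rho}. Hence
$\cD\in\mathfrak A$.

\textbf{Step 2: an Euler equation for the error.} Define
\[
    e_t(w^1,w^2):=c^{x^1}_t(w^1,Z_t)-c^{x^2}_t(w^2,Z_t)-m_t\Delta w-f_t.
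\]
Let $\Xi_t<1$ and $w^1,w^2\in I_t$, and put $\Theta:=|\Delta w|+\|v\|w_t$. We
claim that
\begin{equation}\label{eq:err}
    e_t(w^1,w^2)=(1-m_t)\,\EE_t\,\pi_{t+1}e_{t+1}(\hat w^1,\hat w^2)
    +O(\Xi_t\Theta).
\end{equation}
If $\chi_t=0$, then (c) gives $e_t=0$ and the claim holds.

Suppose $\chi_t=1$. Let $c^i$ and $\hat c^i$ be consumption at $t$ and $t+1$.
By (c),
\[
    \log c^i=-\gamma^{-1}\log\EE_t\exp(-\gamma\ell^i),\quad\text{where}\quad
    \ell^i:=\log\hat c^i-\gamma^{-1}\log(\beta^i_{t+1}R^i_{t+1}).
\]
By (a), (b) and Proposition~\ref{p:policy}, each of $\log c^i$, $\log\hat c^i$
and $\ell^i$ is within $C\Xi_t$ of its steady state value. The derivative of
the right side with respect to $\ell$ is expectation against the density
$e^{-\gamma\ell}/\EE_te^{-\gamma\ell}$. Between $\ell^1$ and $\ell^2$ this
density equals $p_{t+1}(1+O(\Xi_t))$. Since
$|\Delta c|+|\Delta\hat c|\le C\Theta$, the mean value theorem gives
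\begin{equation}\label{eq:dc}
    \Delta c=\EE_t\big[\pi_{t+1}\Delta\hat c
    -c_tp_{t+1}\psi_{t+1}\cdot v_{t+1}\big]+O(\Xi_t\Theta).
\end{equation}
Savings in both cases are within $C\Xi_tw_t$ of $a_t$, so the budget constraint
gives
\[
    \Delta\hat w=R_{t+1}(\Delta w-\Delta c)+y_{t+1}\cdot v_{t+1}+O(\Xi_t\Theta).
\]
Insert this and $\Delta\hat c=m_{t+1}\Delta\hat w+f_{t+1}+e_{t+1}$ into
\eqref{eq:dc}. In view of \eqref{eq:f}, the result is
\[
    (1+q_t)\Delta c=q_t\Delta w+\frac{f_t}{1-m_t}+\EE_t\pi_{t+1}e_{t+1}
    +O(\Xi_t\Theta).
\]
Multiplying by $1-m_t$ and using \eqref{eq:ric} proves \eqref{eq:err}.

\textbf{Step 3: the error contracts.} Assume $v\ne0$. We separate the error in
the slope from the error in the level. Let
\[
    S_t:=\sup_{w^1\ne w^2\in I_t}
    \left|\frac{c^{x^1}_t(w^1,Z_t)-c^{x^1}_t(w^2,Z_t)}{m_t\Delta w}-1\right|,
    \qquad Q_t:=\sup_{w\in I_t}\frac{|e_t(w,w)|}{\|v\|c_t}.
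\]
Both are bounded by $C$, and for $w^1,w^2\in I_t$ we have
\begin{equation}\label{eq:split}
    |e_t(w^1,w^2)|\le S_tm_t|\Delta w|+Q_t\|v\|c_t.
\end{equation}
Put $\tilde p_{t+1}:=(1-m_t)\pi_{t+1}R_{t+1}m_{t+1}/m_t$, so that
$\EE_t\tilde p_{t+1}=\chi_t$ by \eqref{eq:ric}. First apply \eqref{eq:err} with
both processes equal to $x^1$, in which case
$|\Delta\hat w|\le(1-\kappa_0)(R_{t+1}+C\sigma)|\Delta w|$. Then apply it to
$x^1,x^2$ with $w^1=w^2$, in which case $|\Delta\hat w|\le C\|v\|c_t$. Using
(b) and \eqref{eq:split}, we obtain
\begin{align*}
    S_t&\le(1-\kappa_0)\,\EE_t\,\tilde p_{t+1}S_{t+1}+C\Xi_t,\\
    Q_t&\le(1-\kappa_0)\,\EE_t\,p_{t+1}(Q_{t+1}+CS_{t+1})+C\Xi_t.
\end{align*}
These inequalities also hold when $\Xi_t=1$, by boundedness. Iterating them,
\begin{align*}
    S_t&\le\bar S_t:=C\sum_{n\ge0}(1-\kappa_0)^n\,
        \EE_t\,\tilde p_{t+1}\cdots\tilde p_{t+n}\,\Xi_{t+n},\\
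    Q_t&\le\bar Q_t:=C\sum_{n\ge0}(1-\kappa_0)^n\,
        \EE_t\,p_{t+1}\cdots p_{t+n}\,(\Xi_{t+n}+\bar S_{t+n}).
\end{align*}
The process $\Gamma_t:=\Xi_t+\bar S_t+\bar Q_t$ is bounded by $C$, stationary,
increasing in $\sigma$ and a function of $Z^t$ alone. Regularity implies that
$\Xi_t\to0$ almost surely as $\sigma\to0$. By dominated convergence, so does
$\Gamma_t$.

\textbf{Step 4: aggregation.} Evaluate $e_t$ along the realized paths. Then
\[
    |e_t|\le C\|v\|H_t\Gamma_t.
\]
For $\Xi_t<1$ this follows from (a), \eqref{eq:paths} and \eqref{eq:split}. For
$\Xi_t=1$ it holds because $\Delta c_t$, $\Delta w_t$ and $f_t$ are all
$O(\|v\|H_t)$.

Let $\zeta_t:=\Delta w_t-\dot w_t$. The budget constraint and \eqref{eq:paths}
give $\zeta_0=O(\sigma\|v\|H_{-1})$ and
\[
    \zeta_{t+1}=R_{t+1}\big[(1-m_t)\zeta_t-e_t\big]+O(\sigma\|v\|H_t).
\]
Since $\Gamma_t\ge\sigma$, it follows that
$|\zeta_t|\le C\|v\|\,\cR[H\Gamma]_t$. Also
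$\Delta c_t-\dot c_t=m_t\zeta_t+e_t$ and
$\Delta a_t-\dot a_t=(1-m_t)\zeta_t-e_t$. Taking means over $Z^t$ and using
\eqref{eq:R} proves the theorem with $\mu(\sigma):=C\,\EE H_0\Gamma_0$. This
tends to zero by dominated convergence. We may take $\mu(\sigma)\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nec}]
Set the given coordinate of $x_0$ equal to $\tau$ and everything else in $x$
equal to zero. Since $T_x$ does not involve $x_0$, the policy is unchanged. The
one-sided derivatives of mean date $0$ consumption at $\tau=0$ are therefore
$\EE\,m^-Y'$ and $\EE\,m^+Y'$, where $Y'>0$ is the derivative of income and
$m^\mp$ are the left and right slopes of the policy at $w_0$. Concavity gives
$m^+\le m^-$. On $\{D_0=0\}$ we have $m^-=1$ and $m^+=\phi'/(1+\phi')<1$, where
$\phi'$ is the right derivative of $\phi$ at $0$, which is finite because
$\underline Y>0$. If this event has positive probability, the two derivatives
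differ.
\end{proof}

\section{Proof of Section \ref{s:eq} Results}

Theorem~\ref{t:diff} and smoothness of $h$ imply that, for arguments of norm at
most $\tau$ and $\tau$ small,
\begin{equation}\label{eq:Phi}
    \|\Phi(x^1,\eps^1)-\Phi(x^2,\eps^2)-\cJ\Delta x-h_5\Delta\eps\|
    \le C_3\,\mu(\tau)\,(\|\Delta x\|+\|\Delta\eps\|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:inv}, $\|\cJ^{-1}\|\le C_4$ under every information structure.
Choose $\bar\sigma$ with $C_3C_4\,\mu(\bar\sigma)\le1/2$. By \eqref{eq:Phi},
the map
\begin{equation}\label{eq:newton}
    x\mapsto x-\cJ^{-1}\Phi(x,\eps)
\end{equation}
has Lipschitz constant $1/2$ on $\{\|x\|\le\bar\sigma\}$ and moves $0$ by at
most $C\sigma$. For small $\sigma$ it maps this ball into itself. Its fixed
points are the equilibria, which proves (1). Applying \eqref{eq:Phi} to
$(x(\eps),\eps)$ and $(0,0)$ gives
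$\|x(\eps)+\cJ^{-1}h_5\eps\|\le C\sigma\mu(C\sigma)$. Together with
\eqref{eq:invnews}, this is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
We prove the second claim first, by the iteration of Graves (1950). Let $J$ be
onto, and let $Jv=0$ with $\|v\|=1$. By the open mapping theorem, each $\eta$
has a preimage of norm at most $C_5\|\eta\|$. Take any small $\tau$ with
$C_3C_5\,\mu(2\tau)\le1/4$. Set $x^0=\tau v$ and $x^{n+1}=x^n-v^n$, where $v^n$
is such a preimage of $\Phi(x^n,0)$. By \eqref{eq:Phi} and induction,
$\|x^n\|\le2\tau$ and $\|v^n\|\le4^{-n-1}\tau$. The limit is an equilibrium
with norm in $[2\tau/3,4\tau/3]$. Letting $\tau\to0$ gives infinitely many.

If $J$ is invertible, the proof of Theorem~\ref{t:main} applied to
$\Phi(x,0)-\eta$ gives local well-posedness. Conversely, suppose the model is
locally well posed. For $\|\eta\|=1$, let $x$ solve $\Phi(x,0)=\tau\eta$. If
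$\tau$ is small, \eqref{eq:Phi} shows that $v:=x/\tau$ satisfies $\|v\|\le C$
and $\|Jv-\eta\|\le1/2$. Repeating this on the residual and summing shows that
$J$ is onto. By the first paragraph and uniqueness at $\eta=0$, it is also
one-to-one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:acc}]
By Assumption~\ref{a:bdd} we may reduce $\sigma_0$ so that $\rho_t\le\theta$.
Then $U$ and $H$ are bounded, and $c_t$ stays in a compact subset of
$(0,\infty)$.

\textbf{Step 1: the frozen household.} Let $\mathcal Y$ be the space of bounded
processes $\tilde a_t(\xi^t,Z^t)$, $t\ge0$, with the supremum norm, and put
$\tilde a_{-1}=0$. Saving $a_t+\tilde a_t$ leads to consumption
\[
    \tilde c_t:=R^x_t(a_{t-1}+\tilde a_{t-1})+Y^x_t-a_t-\tilde a_t.
\]
The frozen household solves $\cE(\tilde a,x)=0$, where
\[
    \cE(\tilde a,x)_t:=\chi_t\Big[\tilde c_t-
    \big(\EE_t\beta^x_{t+1}R^x_{t+1}\tilde c_{t+1}^{-\gamma}\big)^{-1/\gamma}\Big]
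    -(1-\chi_t)\tilde a_t.
\]
This map is built from bounded linear operators and smooth functions applied
pointwise on compact sets. It is therefore $C^\infty$ from a neighborhood of
$0$ in $\mathcal Y\times\cX$ to $\mathcal Y$, and $\cE(0,0)=0$.

Let $\Lambda$ be its derivative in $\tilde a$ at $(0,0)$, and put
$g_t:=(1-m_t)R_t\tilde a_{t-1}-\tilde a_t$. If $\chi_t=0$, then
$(\Lambda\tilde a)_t=g_t$. If $\chi_t=1$, then \eqref{eq:ric} gives
$(\Lambda\tilde a)_t=g_t/(1-m_t)-\EE_t\pi_{t+1}g_{t+1}$. So
$\Lambda\tilde a=\zeta$ is equivalent to
\[
    g_t=(1-\chi_tm_t)\zeta_t+(1-m_t)\EE_t\pi_{t+1}g_{t+1},\qquad
    \tilde a_t=(1-m_t)R_t\tilde a_{t-1}-g_t.
\]
Since $\beta_tR_t<1$, we have
$\pi_{t+1}\cdots\pi_{t+n}\le(c_t/c_{t+n})^{1+\gamma}\le C$. Also, a product of
$n$ consecutive factors $(1-m_t)R_t$ is at most $C\theta^n$. Solving the first
equation forward and the second from date $0$ shows that $\Lambda$ is
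invertible, with
\begin{equation}\label{eq:green}
    |(\Lambda^{-1}\zeta)_t|\le
    C\sum_{s=0}^t\sum_{j\ge0}\theta^{t-s+j}\,\EE_s|\zeta_{s+j}|.
\end{equation}
The implicit function theorem gives a locally unique $C^\infty$ solution
$\tilde a^F(x)$, and hence $C^\infty$ aggregates $\cA^F(x)$.

\textbf{Step 2: comparison with the true household.} For
$\zeta\in\mathcal Y$, let $\|\zeta\|_1$ be the infimum of
$\sup_t\EE\bar\zeta_t$ over processes $\bar\zeta_t(Z^t)$ with
$|\zeta_t|\le\bar\zeta_t$. By \eqref{eq:green},
$\|\Lambda^{-1}\zeta\|_1\le C\|\zeta\|_1$.

Let $\|x\|\le\sigma$ with $\sigma$ small, and let $\tilde a^x$ be the deviation
of optimal savings from the steady state. By \eqref{eq:paths} and
Proposition~\ref{p:policy}, $\|\tilde a^x\|\le C\sigma$, so
$|\cE(\tilde a^x,x)_t|\le C\sigma$. By (c), this residual vanishes when
$\Xi_t<1$, and hence when $|D_t|>C\sigma$. Therefore
\[
    \|\cE(\tilde a^x,x)\|_1\le C\sigma\,\omega(C\sigma).
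\]
Put $e:=\tilde a^x-\tilde a^F(x)$. As $\cE(\tilde a^F(x),x)=0$, the mean value
theorem gives
\[
    |\cE(\tilde a^x,x)_t-(\Lambda e)_t|
    \le C\sigma\big(|e_{t-1}|+|e_t|+\EE_t|e_{t+1}|\big).
\]
Thus $\|e\|_1\le C\sigma\,\omega(C\sigma)+C\sigma\|e\|_1$. Since $\|e\|_1$ is
finite, the last term can be absorbed, and we obtain
\begin{equation}\label{eq:AF}
    \|\cA(x)-\cA^F(x)\|\le C\|e\|_1\le C\sigma\,\omega(C\sigma).
\end{equation}

\textbf{Step 3: equilibrium.} By regularity the bound in \eqref{eq:AF} is
$o(\sigma)$, so $\cA^F$ has derivative $\cD$ at $0$. The frozen equilibrium
conditions therefore have derivative $\cJ$ in $x$. The implicit function
theorem gives a $C^\infty$ solution $x^F(\eps)$ with linear term $x^{(1)}$. By
\eqref{eq:AF}, $\|\Phi(x^F(\eps),\eps)\|\le C\sigma\,\omega(C\sigma)$. Because
\eqref{eq:newton} is a contraction of modulus $1/2$, the same bound holds for
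$\|x(\eps)-x^F(\eps)\|$. The remaining claims follow from Taylor's theorem
applied to $x^F$.
\end{proof}

\section{Proof of Section \ref{s:test} and \ref{s:app} Results}

\begin{proof}[Proof of Proposition~\ref{p:gen}]
Let $b<b'\le1$. The case $\lambda=1$ of \eqref{eq:ratio} shows that a smaller
$\phi$ gives smaller consumption. Iterating from a common policy, we find that
optimal consumption is lower under $b'$ at every wealth level. The construction
of stationary wealth then gives $w_t(b')\ge w_t(b)$. Moreover,
$\phi(0,z;b')\le(b/b')^{1/\gamma}\phi(0,z;b)$. Hence
\begin{equation}\label{eq:trans}
    D_t(b')-D_t(b)\ge k\,(b'-b),\qquad
    k:=\min\{1,1/\gamma\}\min_z\phi(0,z;1)>0.
\end{equation}
So $N$ is increasing and, for $b<1$ and small $\tau>0$,
\begin{equation}\label{eq:N}
    \omega(\tau)\le N(b+2\tau/k)-N(b-2\tau/k).
\end{equation}
Regularity thus holds at each continuity point of $N$ in $(0,1)$. This proves
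the first claim.

Now let Assumption~\ref{a:bdd} hold. Then $\PP\{D_0(1)\le0\}>0$. Otherwise the
Euler equation would give $\EE u'(c_0)=\EE\beta_1R_1u'(c_1)<\EE u'(c_1)$,
contradicting stationarity. Since $\{Z_t\}$ is ergodic, there is almost surely
a date $s<0$ with $D_s(1)\le0$. By \eqref{eq:trans}, $a_s(b)=0$ for every $b$.
The function $b\mapsto D_0(b)$ is then determined by the finite string
$(Z_{s+1},\dots,Z_0)$, so it belongs almost surely to a fixed countable family.
Each member of the family is strictly increasing, and is continuous by
Proposition~\ref{p:policy}.

It follows that $N$ is a countable sum of increasing step functions. Such a sum
has derivative zero almost everywhere, so \eqref{eq:N} gives (1). If
$N(b)<N(b')$, some member of the family that has positive probability is
nonpositive at $b$ and positive at $b'$. It vanishes at a point of $[b,b')$,
which gives (2).
\end{proof}

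\begin{proof}[Proof of Corollary~\ref{c:ks}]
Let $\mathcal O$ be the open set of positive pairs $(\beta,R)$ satisfying the
three inequalities in Example~\ref{ex:const}. The wage only rescales wealth and
$D_0$, so normalize it to one and let $S(\beta,R)$ be mean stationary savings.
Treat $(\beta,R)$ as a constant process $x$ and iterate \eqref{eq:step} from
the distant past. This shows that $w_0$, $a_0$ and $D_0$ are locally Lipschitz
maps from $\mathcal O$ to $L^1$. Hence $S$ is locally Lipschitz, and the set
$\mathcal N\subset\mathcal O$ on which $\omega(\tau)=o(\tau)$ fails is Borel.
By Proposition~\ref{p:gen} and Fubini's theorem, $\mathcal N$ is null.

In a steady state $S=K/W=\alpha/[(1-\alpha)(R-1+\delta)]$, or
\[
    \delta=1-R+\frac{\alpha}{(1-\alpha)S(\beta,R)}.
\]
The resulting map $(\beta,R)\mapsto(\beta,\delta)$ is locally Lipschitz on the
open set $\{S>0\}$, so it sends null sets to null sets. For $(\beta,\delta)$
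outside the image of $\mathcal N$, every steady state in $\mathcal O$ has
$\omega(\tau)=o(\tau)$ and is in particular regular. Now apply
Theorems~\ref{t:main}--\ref{t:acc}.
\end{proof}

\end{document}
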